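# Wavelet criteria for the Sobolev wavefront set: a proof without wavelet inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Führ and Ghandehari proved that the continuous wavelet transform over a suitable dilation group nearly characterizes the Sobolev wavefront set of a tempered distribution, even for wavelets with only finitely many vanishing moments. We give a short, self-contained proof of their theorem. It rests on two estimates for a single dilation matrix and one geometric inequality, and uses neither the inversion formula nor convolution over the group. The inverse implication turns out to hold for every nonzero Schwartz function, and with a smaller exponent. For generalized shearlet groups we verify the geometric inequality directly and obtain smaller bounds on the number of vanishing moments.

**Keywords:** wavefront set; continuous wavelet transform; vanishing moments; parametrix; shearlets

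**AMS Subject Classification:** 42C15; 42C40; 46F12

## 1. Introduction

Wavelet coefficients at small scales reflect the local smoothness of the analyzed signal. With anisotropic dilations, they also reflect the directions in which smoothness fails. Kutyniok and Labate [11] made this precise for bandlimited shearlets in the plane. Grohs [7] treated shearlets with finitely many vanishing moments, and Fell, Führ and Voigtlaender [2] treated bandlimited wavelets over general dilation groups $H<\mathrm{GL}(d,\mathbb R)$.

The main theorem of Führ and Ghandehari [6, Theorem 5.8] combines the last two extensions. It assumes three conditions on $H$, recalled as (M), (T) and (O) in Subsection 2.3, which supply exponents $\alpha_1,\alpha_2$. It provides constants $s_0,s_1,s_2$ with the following property. Let $u$ be a tempered distribution of order $m$, and let $\psi$ be a wavelet with vanishing moments of order $r>s_0+s_1N+s_2m$. Then one has a direct statement,
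$$(x,\pm\xi)\text{ is $N$-regular for }u\ \Longrightarrow\ |W_\psi u(y,h)|\le C\|h\|^{N-\alpha_1d/2},\tag{1.1}$$
and, for real-valued $\psi$, an inverse statement,
$$|W_\psi u(y,h)|\le C\|h\|^{\alpha_1N+\frac32\alpha_1d+\alpha_2}\ \Longrightarrow\ (x,\pm\xi)\text{ is $N$-regular for }u.\tag{1.2}$$
Here $y$ ranges over some neighborhood of $x$, and $h$ over the dilations affiliated with some truncated cones around $\pm\xi$.

The proof in [6] starts from bandlimited wavelets and then changes the wavelet by a convolution over $\mathbb R^d\rtimes H$. This requires a reproducing formula for distributions, decay and integrability estimates for its kernel, and a reduction to real and imaginary parts.

We work with the given wavelet and one dilation at a time. For (1.1), the conditions on $H$ force frequencies outside the cones to meet $\widehat\psi$ only where it is small. For (1.2), we recover the Fourier transform of the localized signal at $\zeta$ from a single dilation $h$, chosen so that $\widehat\psi(h^T\zeta)\ne0$.

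Several ingredients have precedents. Localizing and then splitting the frequency integral is the scheme of Grohs's direct theorem [7, Theorem 3.1]. Our recovery step adapts the classical parametrix construction, compare [9, Theorem 8.3.1]. For the wave packet transform, the characterization of wavefront sets is due to Folland [3, Theorem 3.22], and Kato, Kobayashi and Ito [10] showed that any nonzero Schwartz window may be used.

### 1.1. Overview of the paper and main results

- Theorem 5.1 proves (1.1) and (1.2) under the hypotheses of [6]. It allows $s_0=0$, lowers the exponent in (1.2) to $\alpha_1N+\alpha_1d/2$, and requires only $\psi\neq0$ for that implication.
- Theorem 3.3, Corollary 5.2 and Theorem 6.2 recover the results of [6] on bandlimited wavelets, regularity of infinite order and shearlet groups.
- Proposition 5.3 gives a short proof of the transfer theorem [6, Theorem 5.4]. It is included for completeness and is not used elsewhere.

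Section 2 fixes the terminology. Section 3 contains the two estimates for a single dilation, and Section 4 the geometric inequality. Section 5 combines them, and Section 6 treats shearlets. No result of [6] is used in the proofs.

## 2. Regular directed points, wavelet transforms and the dual action

We write $X\lesssim Y$ for $X\le CY$, where $C$ may depend on the fixed data but not on running variables such as $y,h,\zeta,\eta$. The notation $X\asymp Y$ means $X\lesssim Y\lesssim X$.

### 2.1. $N$-regular directed points

Let $e_\zeta(z)=e^{2\pi i\langle z,\zeta\rangle}$, $\widehat f(\zeta)=\int fe_{-\zeta}\,dz$ and $\langle u\mid f\rangle=u(\overline f)$. Throughout, $u\in\mathcal S'(\mathbb R^d)$ has **order** $m$, which means
$$|\langle u\mid f\rangle|\lesssim|f|_m:=\max_{|\beta|\le m}\sup_z(1+|z|)^m|\partial^\beta f(z)|\qquad(f\in\mathcal S).$$
By the Leibniz rule,
$$|\langle u\mid fe_\zeta\rangle|\lesssim(1+|\zeta|)^m|f|_m,\qquad\text{hence}\qquad|\widehat{\varphi u}(\zeta)|\lesssim(1+|\zeta|)^m\quad(\varphi\in C_c^\infty).\tag{2.1}$$

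For open $W\subset S^{d-1}$ and $R>0$, put
$$C(W)=\{tw:t>0,\ w\in W\},\qquad C(W,R)=\{\zeta\in C(W):|\zeta|>R\},\qquad\Gamma(W)=C(W)\cup C(-W).$$
A **cutoff at $x$** is a function $\varphi\in C_c^\infty$ that equals one near $x$. Let $N\in\mathbb N$. The pair $(x,\xi)\in\mathbb R^d\times S^{d-1}$ is an **$N$-regular directed point** of $u$ if
$$|\widehat{\varphi u}(\zeta)|\lesssim(1+|\zeta|)^{-N}\tag{2.2}$$
holds on $C(W)$, for some cutoff $\varphi$ at $x$ and some open $\xi$-neighborhood $W$. Only large $\zeta$ matter here. We call $(x,\pm\xi)$ an **unsigned $N$-regular directed point** if both $(x,\xi)$ and $(x,-\xi)$ are $N$-regular.

The following standard argument, compare [9, Lemma 8.1.1], provides a common cutoff for the two directions.

**Lemma 2.1.** *If $(x,\pm\xi)$ is an unsigned $N$-regular directed point, then (2.2) holds on $\Gamma(W')$ for some cutoff $\varphi$ at $x$ and some $\xi$-neighborhood $W'$.*

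*Proof.* Let $\varphi_\pm,W_\pm$ belong to $\pm\xi$, and put $\varphi=\varphi_+\varphi_-$. Choose $W'$ and $c\in(0,1)$ such that $\zeta\in C(\pm W')$ and $|\theta|\le c|\zeta|$ imply $\zeta-\theta\in C(W_\pm)$. In
$$\widehat{\varphi u}(\zeta)=\int\widehat{\varphi_\mp}(\theta)\,\widehat{\varphi_\pm u}(\zeta-\theta)\,d\theta,$$
the region $|\theta|\le c|\zeta|$ contributes $O(|\zeta|^{-N})$. The remaining region contributes a rapidly decreasing term, by (2.1). ∎

### 2.2. Continuous wavelet transforms

For $\psi\in\mathcal S$, $y\in\mathbb R^d$ and an invertible matrix $h$, let
$$[\pi(y,h)\psi](z)=|\det h|^{-1/2}\psi(h^{-1}(z-y)),\qquad W_\psi u(y,h)=\langle u\mid\pi(y,h)\psi\rangle.$$
The Fourier transform of $\pi(y,h)\psi$ is $|\det h|^{1/2}e_{-y}(\zeta)\widehat\psi(h^T\zeta)$.

As in [6], the dilation group $H$ is closed and irreducibly admissible. By [4], this means that the dual action $\zeta\mapsto h^T\zeta$ has a conull open orbit $\mathcal O=H^T\xi_0$ with compact stabilizers. Such an orbit is unique, so it is invariant under nonzero scalars, and it does not contain $0$. We write $dg$ for left Haar measure on $H$.

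### 2.3. Conditions on the dual action

Fix a nonempty open set $V$ with compact closure in $\mathcal O$. From now on, directions $\xi$ and their neighborhoods lie in $\mathcal O\cap S^{d-1}$. Define
$$K_i(W,V,R)=\{h\in H:h^{-T}V\subset C(W,R)\},\qquad K_o(W,V,R)=\{h\in H:h^{-T}V\cap C(W,R)\ne\emptyset\},$$
$$K^\pm(W,R)=K_o(W,V,R)\cup K_o(-W,V,R).$$
For $\eta\in\mathcal O$, let $\sigma(\eta)=\operatorname{dist}(\eta,\mathcal O^c)$ and, following [5],
$$A(\eta)=\min\Big(\frac{\sigma(\eta)}{1+\sqrt{|\eta|^2-\sigma(\eta)^2}},\ \frac1{1+|\eta|}\Big).$$
This function is even, and
$$\frac{\min(1,\sigma(\eta))}{1+|\eta|}\le A(\eta)\le\min(1,|\eta|).\tag{2.3}$$

The hypotheses of [6] are the following.

**(M) Microlocal admissibility in direction $\xi$.** There are a $\xi$-neighborhood $W_0$ and $R_0,\alpha_1,\alpha_2>0$ such that $\|h^{-1}\|\lesssim\|h\|^{-\alpha_1}$ on $K_o(W_0,V,R_0)$, and $\|h\|^{\alpha_2}$ is integrable over this set. We never use the integrability.

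**(T) Temperate growth.** For some $\ell_1>0$, one has $\|h^{\pm1}\|\lesssim A(h^T\xi_0)^{-\ell_1}$ on $H$.

**(O) Overlap control in direction $\xi$.** There are $\gamma_0\ge0$, $\gamma_1,\gamma_2>0$ and an open subgroup $H_0<H$ with two properties. First, $\mathcal O$ is the disjoint union of $H_0^T\eta$ and $-H_0^T\eta$ for every $\eta\in\mathcal O$. Second, for every sufficiently small $\xi$-neighborhood $W''$ and sufficiently large $R''$, there are a $\xi$-neighborhood $W$ and $R>0$ such that
$$\int_{H_0\setminus h^{-1}K_i(W'',V,R'')}\Theta_{s,t}(g)\,dg\lesssim\|h\|^L\qquad(h\in K_o(W,V,R))\tag{2.4}$$
whenever $L\ge0$, $s\ge\gamma_0+\gamma_1L$ and $t\ge\gamma_0+\gamma_2L$. Here $\Theta_{s,t}(g)=(1+\|g\|)^{-s}(1+\|g^{-1}\|)^{-t}$.

Every $h\in K_o(W,V,R)$ satisfies $R\lesssim\|h^{-1}\|$. Under (M), for small $W$ and large $R$, this set therefore consists of matrices with
$$\|h\|\le1,\qquad\|h^{-1}\|\lesssim\|h\|^{-\alpha_1}.\tag{2.5}$$
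For such matrices, $\|h^{-1}\|\ge1$ and
$$|\det h|^{-1/2}\le\|h^{-1}\|^{d/2}\lesssim\|h\|^{-\alpha_1d/2}.\tag{2.6}$$

## 3. Criteria for $N$-regular directed points: One dilation at a time

In the next two propositions, $\psi$ is any Schwartz function and $h$ ranges over any set of matrices satisfying (2.5).

**Proposition 3.1.** *Let $\varphi\in C_c^\infty$ equal one on $B_{2\epsilon}(x)$, and let $M>0$. Then, for $y\in B_\epsilon(x)$,*
$$|W_\psi u(y,h)|\lesssim|\det h|^{-1/2}\big(J(h)+\|h\|^M\big),\qquad J(h):=\int|\widehat{\varphi u}(h^{-T}\eta)|\,|\widehat\psi(\eta)|\,d\eta.$$

*Proof.* Parseval's formula and the substitution $\eta=h^T\zeta$ give $|W_\psi(\varphi u)(y,h)|\le|\det h|^{-1/2}J(h)$.

For $z\in\operatorname{supp}(1-\varphi)$ we have $1+|z|\lesssim|z-y|\le\|h\|\,|h^{-1}(z-y)|$. Hence, for $|\beta|\le m$ and every $n$,
$$\big|\partial_z^\beta[\psi(h^{-1}(z-y))]\big|\lesssim\|h^{-1}\|^m|h^{-1}(z-y)|^{-n}\lesssim\|h\|^{n-\alpha_1m}(1+|z|)^{-n}.$$
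Taking $n$ large gives $|(1-\overline\varphi)\pi(y,h)\psi|_m\lesssim|\det h|^{-1/2}\|h\|^M$, which bounds the contribution of $(1-\varphi)u$. ∎

The second estimate replaces the inversion formula.

**Proposition 3.2.** *Let $\eta_0\ne0$ satisfy $\widehat\psi(\eta_0)\ne0$, let $\varphi\in C_c^\infty$ be real-valued, and let $M>0$. Then, for $\zeta=h^{-T}\eta_0$, we have $\|h\|\lesssim|\zeta|^{-1/\alpha_1}$ and*
$$|\widehat{\varphi u}(\zeta)|\lesssim|\det h|^{-1/2}\sup_{y\in\operatorname{supp}\varphi}|W_\psi u(y,h)|+|\zeta|^{-M}.$$

*Proof.* The first claim follows from $|\eta_0|\le|\zeta|\lesssim\|h^{-1}\|\lesssim\|h\|^{-\alpha_1}$.

Since $\widehat{\varphi u}(\zeta)=\langle u\mid\varphi e_\zeta\rangle$, we approximate $\varphi e_\zeta$ by a superposition of the wavelets $\pi(y,h)\psi$. Fix an integer $n\ge\alpha_1(M+m)$, and let $P$ be the Taylor polynomial of degree $n-1$ of $\theta\mapsto1/\widehat\psi(\eta_0+\theta)$ at $0$. Then
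$$E(\theta)=1-P(\theta)\widehat\psi(\eta_0+\theta)$$
vanishes to order $n$ at $0$, and all its derivatives are bounded. Define
$$\widehat b(\theta)=P(h^T\theta)\widehat\varphi(\theta),\qquad F=|\det h|^{-1/2}\int b(y)e_\zeta(y)\,\pi(y,h)\psi\,dy.$$
The function $b$ is a linear combination of derivatives of $\varphi$, with coefficients bounded for $\|h\|\le1$. Thus $\operatorname{supp}b\subset\operatorname{supp}\varphi$ and $\|b\|_1\lesssim1$. The integral converges in $\mathcal S$, and therefore
$$|\langle u\mid F\rangle|\lesssim|\det h|^{-1/2}\sup_{y\in\operatorname{supp}\varphi}|W_\psi u(y,h)|.$$

Since $h^T\zeta=\eta_0$, we have $\widehat F(\zeta+\theta)=\widehat b(\theta)\widehat\psi(\eta_0+h^T\theta)$. Consequently
$$\varphi e_\zeta-F=fe_\zeta,\qquad\text{where}\quad\widehat f(\theta)=E(h^T\theta)\widehat\varphi(\theta).$$
For every multi-index $\beta$, Taylor's theorem gives
$$\big|\partial_\theta^\beta[E(h^T\theta)]\big|\lesssim\|h\|^{|\beta|}\,|h^T\theta|^{\max(n-|\beta|,0)}\le\|h\|^n(1+|\theta|)^n.$$
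So $\|h\|^{-n}\widehat f$ stays in a bounded subset of $\mathcal S$, and so does $\|h\|^{-n}f$. By (2.1),
$$|\langle u\mid fe_\zeta\rangle|\lesssim(1+|\zeta|)^m\|h\|^n\lesssim|\zeta|^{-M}.\qquad∎$$

These two estimates already give the bandlimited case, [6, Theorem 3.4].

**Theorem 3.3.** *Assume (M) in direction $\xi$. Let $\psi\in\mathcal S\setminus\{0\}$ with $\operatorname{supp}\widehat\psi\subset V$.*

*(a) If $(x,\xi)$ is $N$-regular, there are neighborhoods $U$ of $x$ and $W$ of $\xi$, and $R>0$, all independent of $\psi$, such that $|W_\psi u(y,h)|\lesssim\|h\|^{N-\alpha_1d/2}$ on $U\times K_i(W,\{\widehat\psi\ne0\},R)$. This set contains $U\times K_i(W,V,R)$.*

*(b) If $|W_\psi u(y,h)|\lesssim\|h\|^{\alpha_1N+\alpha_1d/2}$ on $U\times K_o(W,V,R)$ for some $U,W,R$, then $(x,\xi)$ is $N$-regular.*

*Proof.* In both parts we shrink $W$ and enlarge $R$ so that (2.5) holds on $K_o(W,V,R)$.

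(a) Take $\varphi,W$ as in (2.2). The matrices in question lie in $K_o(W,V,R)$. Where $\widehat\psi(\eta)\ne0$, we have $h^{-T}\eta\in C(W)$ and $|h^{-T}\eta|\ge|\eta|/\|h\|\gtrsim\|h\|^{-1}$. Thus $J(h)\lesssim\|h\|^N$, and Proposition 3.1 and (2.6) apply.

(b) Fix $\eta_0\in V$ with $\widehat\psi(\eta_0)\ne0$, and a real cutoff $\varphi$ at $x$ supported in $U$. For $\zeta\in C(W,R)$, choose $h\in H$ with $h^T\zeta=\eta_0$. Then $h\in K_o(W,V,R)$. Proposition 3.2 and (2.6) give $|\widehat{\varphi u}(\zeta)|\lesssim\|h\|^{\alpha_1N}+|\zeta|^{-N}\lesssim|\zeta|^{-N}$. ∎

## 4. Preparing for compactly supported wavelets

### 4.1. Vanishing moments

A function $\psi\in\mathcal S$ has **vanishing moments of order $r$** if $\partial^\beta\widehat\psi=0$ on $\mathcal O^c$ for all $|\beta|<r$. The following bound is of the type used in [5].

**Lemma 4.1.** *For such $\psi$, all $|\beta|\le r$ and all $M$,*
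$$|\partial^\beta\widehat\psi(\eta)|\lesssim A(\eta)^{r-|\beta|}(1+|\eta|)^{-M}\qquad(\eta\in\mathcal O).$$

*Proof.* By (2.3), it suffices to prove this for all $M$ with $\min(1,\sigma(\eta))$ in place of $A(\eta)$. If $\sigma(\eta)\ge1$, this is Schwartz decay. Otherwise, apply Taylor's theorem at a nearest point of $\mathcal O^c$. The remainder involves derivatives of $\widehat\psi$ at points within distance one of $\eta$, and these are $O((1+|\eta|)^{-M})$. ∎

### 4.2. Separation of cones

The following property is all that Theorem 5.1 needs from the group. It says that dilations affiliated with a narrow cone move all frequencies outside a wider double cone to where $A$ is small.

**Definition 4.2.** The group $H$ **separates cones** in direction $\xi$, with exponents $\alpha_1,\delta>0$, if for every $\xi$-neighborhood $W'$ there are a $\xi$-neighborhood $W$ and $R>0$ such that, for $h\in K_o(W,V,R)$,
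$$\|h^{-1}\|\lesssim\|h\|^{-\alpha_1},\tag{4.1}$$
$$A(h^T\zeta)\lesssim\|h\|^\delta\qquad\text{for all }\zeta\in\mathcal O\setminus\Gamma(W').\tag{4.2}$$

The direction plays no role, by an argument modeled on [2, Lemma 2.7].

**Lemma 4.3.** *Each of the requirements (4.1) and (4.2), if met in one direction, is met in all directions with the same exponent.*

*Proof.* Suppose it is met in direction $\xi_*=k^T\xi$, where $k\in H$. Given $W'$, define $W'_*$ by $C(W'_*)=k^TC(W')$, and let $W_*,R_*$ be the associated data. Put $C(W)=k^{-T}C(W_*)$ and $R=\|k^{-1}\|R_*$.

If $h\in K_o(W,V,R)$, then $h_*=k^{-1}h$ lies in $K_o(W_*,V,R_*)$, because $h_*^{-T}=k^Th^{-T}$. It remains to note that $\|h^{\pm1}\|\asymp\|h_*^{\pm1}\|$ and $h^T\zeta=h_*^T(k^T\zeta)$. ∎

Applying this to $\xi$ and $-\xi$, then shrinking $W$ and enlarging $R$, we may always assume that (2.5) and (4.2) hold on all of $K^\pm(W,R)$.

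**Lemma 4.4.** *Conditions (M), (T) and (O) imply that $H$ separates cones, with the exponent $\alpha_1$ from (M) and*
$$\delta=\frac1{\ell_1(2\gamma_0+\gamma_1+\gamma_2)}.$$

*Proof.* Inequality (4.1) is part of (M). For (4.2), let $\xi$ be a direction in which (O) holds. Given $W'$, choose $W''\subset W'$, $R''$, $W$ and $R$ as in (O). We use (2.4) with $L=1$, $s=\gamma_0+\gamma_1$ and $t=\gamma_0+\gamma_2$. Fix $v=k^T\xi_0\in V$ and a compact neighborhood $Q\subset H_0$ of the identity with $Q^Tv\subset V$.

Let $h\in K_o(W,V,R)$ and $\zeta\in\mathcal O\setminus\Gamma(W')$. Both $A$ and $\Gamma(W')$ are symmetric. After replacing $\zeta$ by $-\zeta$ if necessary, we therefore find $g\in H_0$ with $g^Th^T\zeta=v$.

For $q\in Q$, the matrix $(hgq)^{-T}$ maps $q^Tv\in V$ to $\zeta\notin C(W'',R'')$. So $gQ$ lies in the domain of integration in (2.4). Since $\Theta_{s,t}(gq)\ge\Theta_{s,t}(g)\Theta_{s,t}(q)$, left invariance gives
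$$\Theta_{s,t}(g)\lesssim\int_Q\Theta_{s,t}(gq)\,dq\lesssim\|h\|.$$
On the other hand, $h^T\zeta=(kg^{-1})^T\xi_0$, so (T) yields $1+\|g^{\pm1}\|\lesssim A(h^T\zeta)^{-\ell_1}$. Hence
$$A(h^T\zeta)^{\ell_1(s+t)}\lesssim\Theta_{s,t}(g)\lesssim\|h\|.\qquad∎$$

## 5. Criteria for $N$-regular directed points: Finitely many vanishing moments

We can now prove the main theorem.

**Theorem 5.1.** *Assume that $H$ separates cones with exponents $\alpha_1,\delta$, as it does under (M), (T) and (O). Let $(x,\xi)\in\mathbb R^d\times(\mathcal O\cap S^{d-1})$, let $u\in\mathcal S'$ have order $m$, and let $\psi\in\mathcal S$.*

*(a) Suppose that $\psi$ has vanishing moments of order*
$$r\ge\max\Big\{N,\ \frac{N+\alpha_1m}{\delta}\Big\}.$$
*If $(x,\pm\xi)$ is an unsigned $N$-regular directed point of $u$, then there are neighborhoods $U$ of $x$ and $W$ of $\xi$, and $R>0$, such that*
$$|W_\psi u(y,h)|\lesssim\|h\|^{N-\alpha_1d/2}\qquad(y\in U,\ h\in K^\pm(W,R)).$$

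*(b) Suppose that $\psi\ne0$ and that, for some such $U,W,R$,*
$$|W_\psi u(y,h)|\lesssim\|h\|^{\alpha_1N+\alpha_1d/2}\qquad(y\in U,\ h\in K^\pm(W,R)).$$
*Then $(x,\pm\xi)$ is an unsigned $N$-regular directed point of $u$.*

*Proof.* (a) Take $\varphi,W'$ from Lemma 2.1, and choose $W,R$ so that (2.5) and (4.2) hold on $K^\pm(W,R)$. By Proposition 3.1 and (2.6), it suffices to show $J(h)\lesssim\|h\|^N$. We bound the integrand at $\eta\in\mathcal O$, using
$$|\widehat\psi(\eta)|\lesssim A(\eta)^r(1+|\eta|)^{-m-d-1}$$
from Lemma 4.1.

If $h^{-T}\eta\in\Gamma(W')$, we use (2.2) and $|h^{-T}\eta|\ge|\eta|/\|h\|\ge A(\eta)/\|h\|$. Since $r\ge N$, the integrand is
$$\lesssim\|h\|^NA(\eta)^{r-N}(1+|\eta|)^{-d-1}\le\|h\|^N(1+|\eta|)^{-d-1}.$$

If $h^{-T}\eta\notin\Gamma(W')$, then $A(\eta)\lesssim\|h\|^\delta$ by (4.2). By (2.1), and since $\delta r\ge N+\alpha_1m$, the integrand is
$$\lesssim\|h^{-1}\|^m\|h\|^{\delta r}(1+|\eta|)^{-d-1}\lesssim\|h\|^N(1+|\eta|)^{-d-1}.$$
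Integration over the conull set $\mathcal O$ proves (a).

(b) Since $\mathcal O$ is dense, there is $\eta_0\in\mathcal O$ with $\widehat\psi(\eta_0)\ne0$. Fix $k\in H$ with $v:=k^T\eta_0\in V$, and a real cutoff $\varphi$ at $x$ supported in $U$. Choose $W_1,R_1$ so that (4.1) and (4.2) hold on $K^\pm(W_1,R_1)$, with $W'=W$.

For $\zeta\in\Gamma(W_1)$ with $|\zeta|>R_1$, choose $h\in H$ with $h^T\zeta=\eta_0$. Then $(hk)^T\zeta=v$, so $hk\in K^\pm(W_1,R_1)$. As $k$ is fixed, (4.1) gives
$$|\zeta|\lesssim\|h^{-1}\|\lesssim\|h\|^{-\alpha_1}.$$
Thus $\|h\|\to0$ as $|\zeta|\to\infty$, and (2.5) holds for large $\zeta$.

We claim that $h\in K^\pm(W,R)$ for large $\zeta$. The vector $\zeta'=h^{-T}v$ satisfies $|\zeta'|\ge|v|/\|h\|>R$. Moreover, $A((hk)^T\zeta')=A(k^Tv)$ is a fixed positive number, whereas $\|hk\|^\delta\to0$. So (4.2) forces $\zeta'\in\Gamma(W)$, which proves the claim.

The hypothesis, Proposition 3.2 and (2.6) now give
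$$|\widehat{\varphi u}(\zeta)|\lesssim\|h\|^{\alpha_1N}+|\zeta|^{-N}\lesssim|\zeta|^{-N}$$
for all large $\zeta\in\Gamma(W_1)$. ∎

This contains [6, Theorem 5.8]. For (1.1), take
$$s_0=0,\qquad s_1=\max(1,1/\delta),\qquad s_2=\alpha_1/\delta,$$
which depend only on $H$ and $V$. For (1.2), shrink $W$ and enlarge $R$ so that $\|h\|\le1$. Its hypothesis then implies that of part (b).

Call a directed point **regular** if one cutoff and one cone serve in (2.2) for all $N$. The cutoffs, cones and neighborhoods constructed above depend only on the given ones, and not on $N$. We therefore also obtain [6, Corollary 5.9], for wavelets that need not be real.

**Corollary 5.2.** *Let $H$ separate cones, and let $\psi\ne0$ have vanishing moments of all orders. Then $(x,\xi)$ and $(x,-\xi)$ are both regular if and only if there are $U,W,R$ such that, for every $N$, one has $|W_\psi u(y,h)|\lesssim\|h\|^N$ on $U\times K^\pm(W,R)$.*

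### 5.1. A complement: Transfer of decay between wavelets

The transfer theorem of [6] was not needed above, but it has independent interest. We keep the three-part splitting of the original proof. The simplification is to synthesize with a bandlimited function, so that the kernel estimate reduces to Lemma 4.1. Put
$$L=N+\alpha_1(m+\tfrac d2),\qquad s=\gamma_0+\gamma_1L,\qquad t=\gamma_0+\gamma_2L,$$
$$n=\lfloor L+m+d+1\rfloor,\qquad q=d+\max\{N,\,2m+s+t\}.$$

**Proposition 5.3.** *Assume (M), (T) and (O) in direction $\xi$. Let $\psi_1\in\mathcal S\setminus\{0\}$ be real-valued, and let $\psi_2\in\mathcal S$ have vanishing moments of order $r\ge n+\ell_1(n+q)$. If $|W_{\psi_1}u(y,h)|\lesssim\|h\|^N$ on $B_\epsilon(x)\times K_i(W',V,R')$, then $|W_{\psi_2}u(y,h)|\lesssim\|h\|^N$ on $B_{\epsilon/2}(x)\times K_o(W,V,R)$ for suitable $W,R$.*

Conditions (i), (ii) and (iv) of [6, Theorem 5.4] give $\beta_1\ge n$ and $\beta_2+\beta_3\ge q$ for the parameters used there. Condition (v) of that theorem thus implies our bound on $r$.

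*Proof.* Write $\rho(g)=\max(\|g\|,\|g^{-1}\|)$. Since $|\widehat{\psi_1}|$ is even, there is a nonzero even $\chi\in C_c^\infty(\mathcal O)$ with $\chi\ge0$ and $\widehat{\psi_1}\ne0$ on $Z=\operatorname{supp}\chi$.

The stabilizers are compact, so $\{k\in H:k^T\xi_0\in Z\}$ is compact. Hence the measure of $\{g:g^T\eta\in Z\}$ is finite and independent of $\eta\in\mathcal O$. By (T), $\rho(g)\lesssim A(\eta)^{-\ell_1}$ on this set. The function $\eta\mapsto\int_{H_0}\chi(g^T\eta)\,dg$ is even and $H_0$-invariant. It is therefore a positive constant on $\mathcal O$, which we normalize to one.

Define $c_g$ by $\widehat{c_g}(\eta)=\widehat{\psi_2}(\eta)\,(\chi/\widehat{\psi_1})(g^T\eta)$. For $|\beta|\le n$, Lemma 4.1 and $r-n\ge\ell_1(n+q)$ give
$$\rho(g)^q|\partial^\beta\widehat{c_g}(\eta)|\lesssim\mathbf 1_Z(g^T\eta)(1+|\eta|)^{-d-1}.$$
Let $\omega(g)$ be the integral of the right side over $\eta$. Then $\omega$ is bounded and integrable over $H$, and $|c_g(z)|\lesssim\omega(g)\rho(g)^{-q}(1+|z|)^{-n}$. Taking Fourier transforms shows that
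$$\psi_2=\int_{H_0}\int_{\mathbb R^d}|\det g|^{-1/2}c_g(z)\,\pi(z,g)\psi_1\,dz\,dg.$$
The integral converges absolutely in $L^2$. It also converges absolutely in the norm $|\cdot|_m$, because $|\pi(z,g)\psi_1|_m\lesssim\rho(g)^{2m+d/2}(1+|z|)^m$. We may therefore apply $u\circ\pi(y,h)$ under the integral, and obtain
$$|W_{\psi_2}u(y,h)|\lesssim\int_{H_0}\int_{\mathbb R^d}\omega(g)\rho(g)^{d/2-q}(1+|z|)^{-n}\,|W_{\psi_1}u(y+hz,hg)|\,dz\,dg.$$

Choose $K=K_i(W'',V,R'')\subset K_i(W',V,R')$ and $W,R$ so that (2.4) and (2.5) hold. Let $y\in B_{\epsilon/2}(x)$ and $h\in K_o(W,V,R)$. Since $u$ has order $m$, (2.5) and (2.6) give
$$|W_{\psi_1}u(y+hz,hg)|\lesssim\|h\|^{N-L}\rho(g)^{2m+d/2}(1+|z|)^m.\tag{5.1}$$
Each of the following three regions contributes $O(\|h\|^N)$.

- If $hg\in K$ and $|hz|<\epsilon/2$, the hypothesis bounds the coefficient by $C\|h\|^N\rho(g)^N$, and $q\ge N+d$.
- If $|hz|\ge\epsilon/2$, combine (5.1) with $1\lesssim(\|h\||z|)^L$ and $n>L+m+d$.
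- If $hg\notin K$, combine (5.1) with $\omega(g)\rho(g)^{2m+d-q}\lesssim\Theta_{s,t}(g)$ and (2.4). ∎

## 6. Generalized shearlet groups

A **shearlet dilation group** is an irreducibly admissible group whose elements factor uniquely as $\pm\exp(\tau Y)s$, with $\tau\in\mathbb R$ and $s\in S$. Here $Y=\operatorname{diag}(1,\lambda_2,\dots,\lambda_d)$, and $S$ is a closed connected abelian group of unipotent upper triangular matrices. We assume
$$0<\lambda_{\min}:=\min_{i\ge2}\lambda_i\le\lambda_{\max}:=\max_{i\ge2}\lambda_i<1.$$

We use two structural facts from [1, Lemmas 5 and 6, Proposition 11]. First, $\mathcal O=\{\eta=(\eta_1,\eta'):\eta_1\ne0\}$. Second, $S=\{I+\sum_{i\ge2}t_iX_i:t\in\mathbb R^{d-1}\}$ for certain strictly upper triangular matrices $X_i$ with $X_i^Te_1=e_i$.

Factoring $h^{-1}$, we can thus write every $h\in H$ as
$$h^{-T}=\pm\begin{pmatrix}1&0\\t&B(t)\end{pmatrix}\operatorname{diag}(a^{-1},a^{-\lambda_2},\dots,a^{-\lambda_d}),$$
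where $a=|h_{11}|$, and $B(t)$ is unipotent and affine in $t$. For $\zeta=h^{-T}\eta$ with $\eta\in\mathcal O$, this gives $|\zeta_1|=|\eta_1|/a$ and, if $a\le1$,
$$\Big|\frac{\zeta'}{\zeta_1}-t\Big|\lesssim(1+|t|)\,a^{1-\lambda_{\max}}\frac{|\eta'|}{|\eta_1|}.\tag{6.1}$$
The same coordinates are used in [1] to verify the cone approximation property. They also yield separation of cones, so (T) and (O) need not be checked.

**Lemma 6.1.** *For every $V$, the group $H$ separates cones with $\alpha_1=1/\lambda_{\min}$ and $\delta=(1-\lambda_{\max})/\lambda_{\min}$. For small $W$ and large $R$, one has $\|h\|\asymp a^{\lambda_{\min}}$ and $\|h^{-1}\|\asymp a^{-1}$ on $K^\pm(W,R)$.*

*Proof.* By Lemma 4.3 and its proof, it suffices to consider $K_o(W,V,R)$ for $\xi=e_1$; note that $a$ is multiplicative on $H$. Given $W'$, choose $\epsilon\le1$ with $\{\zeta:|\zeta'|<4\epsilon|\zeta_1|\}\subset\Gamma(W')$, and let $W=\{\zeta\in S^{d-1}:|\zeta'|<\epsilon\zeta_1\}$.

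Let $h\in K_o(W,V,R)$, say $\zeta=h^{-T}v\in C(W,R)$ with $v\in V$. Then $|v_1|/a=\zeta_1\ge R/2$, so $a\lesssim1/R$. Since $|v'|/|v_1|$ is bounded on $V$, (6.1) gives $|t|\le2\epsilon$ once $R$ is large. The norm estimates, and with them (4.1), follow.

Now let $\zeta\in\mathcal O\setminus\Gamma(W')$ and $\eta=h^T\zeta$. The left side of (6.1) is at least $2\epsilon$. Hence
$$A(\eta)\le\frac{|\eta_1|}{1+|\eta'|}\lesssim a^{1-\lambda_{\max}}\asymp\|h\|^\delta.\qquad∎$$

Theorem 5.1 now takes the following form.

**Theorem 6.2.** *Let $H$ be as above. Let $\psi\in\mathcal S\setminus\{0\}$ have vanishing moments on $\mathcal O^c=\{0\}\times\mathbb R^{d-1}$ of order*
$$r\ge\max\Big\{N,\ \frac{\lambda_{\min}N+m}{1-\lambda_{\max}}\Big\}.$$
*If $(x,\pm\xi)$ is an unsigned $N$-regular directed point, then $|W_\psi u(y,h)|\lesssim\|h\|^{N-d/(2\lambda_{\min})}$ on some set $U\times K^\pm(W,R)$. Conversely, the bound $|W_\psi u(y,h)|\lesssim\|h\|^{(N+d/2)/\lambda_{\min}}$ on such a set implies that $(x,\pm\xi)$ is an unsigned $N$-regular directed point.*

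### 6.1. Discussion and comparison with earlier results

Theorem 6.2 contains [6, Theorem 6.12], whose constants satisfy $s_0>0$, $s_1\ge1+\lambda_{\min}/(1-\lambda_{\max})$ and $s_2\ge1/(1-\lambda_{\max})$. (The set $\mathbb R\times\{0\}^{d-1}$ printed in that statement should be read as $\mathcal O^c$.) Our bound does not involve the nilpotency degree of $S$, and the assumption $\lambda_{\min}+\lambda_{\max}\ge1$ is not needed. For parabolic scaling in the plane, $r\ge N+2m$ suffices.

The gap between the two exponents in Theorem 6.2 grows linearly with $N$. Führ and Ghandehari [6, Section 6.1] ask whether it can be kept under control, as it is in [7]. It can, if decay is measured by $a$ instead of $\|h\|$. Note that $|\det h|=a^{\operatorname{tr}Y}$, and suppose that $r\ge(N+m)/(1-\lambda_{\max})$.

In the proof of Theorem 5.1(a), use $|h^{-T}\eta|\ge|\eta_1|/a\ge A(\eta)/a$ in the first case. In the second case, use $\|h^{-1}\|^m\|h\|^{\delta r}\asymp a^{(1-\lambda_{\max})r-m}\lesssim a^N$. This gives $J(h)\lesssim a^N$. In the proof of part (b), one has $|\zeta|\lesssim\|h^{-1}\|\asymp a^{-1}$. Hence, on suitable sets $U\times K^\pm(W,R)$,
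$$|W_\psi u|\lesssim a^{N+\frac12\operatorname{tr}Y}\ \Longrightarrow\ (x,\pm\xi)\text{ is $N$-regular}\ \Longrightarrow\ |W_\psi u|\lesssim a^{N-\frac12\operatorname{tr}Y}.$$
The remaining gap is $\operatorname{tr}Y$, independently of $N$. For bandlimited shearlets in the plane and the $L^2$-based Sobolev wavefront set, an exact characterization by square integrals is due to Han, Paul and Shukla [8].

## References

[1] G. S. Alberti, S. Dahlke, F. De Mari, E. De Vito and H. Führ, *Recent progress in shearlet theory: systematic construction of shearlet dilation groups, characterization of wavefront sets, and new embeddings*, in: Frames and Other Bases in Abstract and Function Spaces, Birkhäuser, 2017; arXiv:1605.02873.

[2] J. Fell, H. Führ and F. Voigtlaender, *Resolution of the wavefront set using general continuous wavelet transforms*, J. Fourier Anal. Appl. 22 (2016), 997–1058.

[3] G. B. Folland, *Harmonic Analysis in Phase Space*, Princeton University Press, 1989.

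[4] H. Führ, *Generalized Calderón conditions and regular orbit spaces*, Colloq. Math. 120 (2010), 103–126.

[5] H. Führ, *Vanishing moment conditions for wavelet atoms in higher dimensions*, Adv. Comput. Math. 42 (2016), 127–153.

[6] H. Führ and M. Ghandehari, *Wavelet characterizations of the Sobolev wavefront set: bandlimited wavelets and compactly supported wavelets*, arXiv:2402.02796.

[7] P. Grohs, *Continuous shearlet frames and resolution of the wavefront set*, Monatsh. Math. 164 (2011), 393–426.

[8] B. Han, S. Paul and N. K. Shukla, *Microlocal analysis and characterization of Sobolev wavefront sets using shearlets*, Constr. Approx. 55 (2022), 661–704.

[9] L. Hörmander, *The Analysis of Linear Partial Differential Operators I*, Springer, 1983.

[10] K. Kato, M. Kobayashi and S. Ito, *Remark on characterization of wave front set by wave packet transform*, arXiv:1408.1370.

[11] G. Kutyniok and D. Labate, *Resolution of the wavefront set using continuous shearlets*, Trans. Amer. Math. Soc. 361 (2009), 2719–2754.
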